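\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbF}{\mathbb F}
\newcommand{\bbG}{\mathbb G}
\newcommand{\bbM}{\mathbb M}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbU}{\mathbb U}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\Flat}{\mathrm{flat}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\union}{\mathrm{union}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\up}{\mathord{\Uparrow}}
\newcommand{\tup}[1]{\langle #1\rangle}

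\title{Power Sets of Tree Algebras by Coinduction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{tree algebras, power sets, distributive laws, coinduction}

\begin{document}

\begin{abstract}
Blumensath has shown that the monad of linear trees distributes over the upwards-closed
power-set monad, that the monad of non-linear trees does not, and that the power set of
a free algebra of non-linear trees is an algebra all the same.
We give short, self-contained proofs of these results, deriving the last one from a single
coinduction principle. We also correct the accompanying criterion for polynomial monads.
\end{abstract}

\maketitle

\section{Introduction}

Algebraic language theory describes a class of labelled objects by the way its members
are composed. Many constructions, such as substitutions and regular expressions,
require us to compose entire languages as well. For words this causes no trouble.
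For trees it does, since a variable may occur several times and we must
decide whether all its occurrences receive the same tree.
If the trees are infinite, we also lose structural induction as a means of proof.

Blumensath~\cite{Blu23} has studied this problem for the monad~$\bbT$ of linear trees,
the monad~$\bbT^\times$ of possibly non-linear ones, and the monad~$\bbU$ of upwards-closed sets.
That article designates two statements as its main result.
The one in the abstract is that a distributive law over~$\bbU$ exists for~$\bbT$, but not
for~$\bbT^\times$. The one in the conclusion, which takes much more work, is that
$\bbU\bbT^\times A$ is nevertheless a $\bbT^\times$-algebra \cite[Theorem~4.36]{Blu23}.
We prove both, without using any result of~\cite{Blu23}.

Our main contribution concerns the second statement.
Its original proof, the only one we know of, makes trees linear by renaming their variables.
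This leads to infinite sorts, two auxiliary monads, a calculus of unravelling operations,
and an explicit comparison of graph homomorphisms between nested trees.
We need none of these. We show that the product is the greatest solution of a recursion
equation, whichever languages are substituted for the variables.
Three applications of this fact give the associative law.

The ingredients have a long history. The substitution we use is the outside-in
substitution of Engelfriet and Schmidt~\cite{ES77}, considered for infinite trees
in~\cite{CDDMS22}. Infinite derivations are described by greatest fixed points in the
theory of non-deterministic program schemes and tree grammars~\cite{AN77,Niw82}.
The comparison of nested and simultaneous fixed points is in the spirit of
Beki\'c~\cite{Bek84}; see~\cite{AMV06} for its relation to algebras of infinite trees.

For the first statement we replace the spans and Kleisli extensions of~\cite{Blu23} by two
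short lemmas, which yield existence, uniqueness, and non-existence together.
Here we claim little beyond economy. The formula for the law appears in~\cite{Jac04},
a direct verification for linear trees in~\cite{Blu18}, and the role of cartesianness
is known for unordered sets~\cite{Gar20,BKS22}.
Our uniqueness argument uses that $\bbU$~is a Kock--Z\"oberlein monad~\cite{Koc95},
a property known to force uniqueness of distributive laws~\cite{MRW02}.
Related uniqueness theorems are proved in~\cite{BKPV11} for preorders and in~\cite{GHNSW26}
for sets.

Section~\ref{Sect:trees} fixes notation. Section~\ref{Sect:cartesian} determines
the polynomial monads that distribute over~$\bbU$; the answer corrects the general criterion
of~\cite{Blu23}, but agrees with it for trees.
Section~\ref{Sect:non-linear}, which can be read independently of Section~\ref{Sect:cartesian},
treats the algebra $\bbU\bbT^\times A$.

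\section{Trees and power sets}\label{Sect:trees}

We adopt the setting of~\cite{Blu23}. Thus $X$~is a countably infinite set of
\emph{variables,} a \emph{sort} is a finite subset of~$X$, and $\Xi$~is the set of sorts.
The category $\Pos^\Xi$ consists of families $A = (A_\xi)_{\xi\in\Xi}$ of partial orders
and sort-preserving monotone maps. We use the axiom of choice without comment.

Since a single variable does not count as a tree, trees are not closed under taking subtrees.
We therefore begin with a slightly larger class.

\begin{defi}
Let $A \in \Pos^\Xi$.

(a) A \emph{term} over~$A$ is a map $t : \dom(t) \to A + X$ on a non-empty, prefix-closed,
possibly infinite set $\dom(t) \subseteq X^*$ such that, for $v \in \dom(t)$ and $x \in X$,
\[
  vx \in \dom(t) \quad\text{iff}\quad t(v) \in A_\xi \text{ for a sort } \xi \ni x\,.
\]
We write $\dom_0(t)$ for the set of vertices with a label in~$A$, $\var(t)$ for the set of
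vertices labelled by a variable, and $t|_v$ for the subterm at~$v$.
The root is the empty word~$\tup{}$. The set of all terms is $\Tm(A)$.

(b) The term with root label $a \in A_\xi$ and immediate subterms $(t_x)_{x\in\xi}$ is
denoted by $a\tup{t_x}_x$. Every term is either of this form or a variable.
We write $t[r_x]_x$ for the result of replacing in~$t$ all occurrences of each
variable~$x$ by the term~$r_x$.

(c) A \emph{tree} of sort~$\xi$ is a term that is not a variable and in which exactly
the variables from~$\xi$ occur. It is \emph{linear} if each of them occurs only once.
The trees form the set $\bbT^\times A$, the linear ones the set~$\bbT A$.
We put $s \leq t$ if $s$~and~$t$ differ only in their labels from~$A$ and $s(v) \leq t(v)$,
for all $v \in \dom_0(s)$. Morphisms act on trees by relabelling.

(d) We set $\sing(a) := a\tup{x}_x$, and we define $\Flat : \Tm(\bbT^\times A) \to \Tm(A)$ by
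\[
  \Flat(x) = x
  \qquad\text{and}\qquad
  \Flat(t\tup{T_x}_x) = t[\Flat(T_x)]_x\,.
\]
(As $t$~is never a variable, $n$~unfoldings determine the first $n$~levels of the result.)
\end{defi}

With multiplication $\Flat$ and unit $\sing$ we obtain the monads $\bbT$~and~$\bbT^\times$
of~\cite{Blu23}.

\begin{defi}
For $I \subseteq A_\xi$, let $\up I$ be the upwards closure of~$I$.
The set $\bbU_\xi A$ consists of all upwards-closed subsets of~$A_\xi$, including the empty one,
with $I \leq J$ iff $I \supseteq J$. The monad structure is given by
\[
  \bbU f(I) := \up f[I]\,,\qquad
  \pt(a) := \up\{a\}\,,\qquad
  \union(H) := \textstyle\bigcup H\,.
\]
\end{defi}

\begin{defi}[\cite{Bec69}]
A \emph{distributive law} of a monad $\tup{\bbM,\mu,\varepsilon}$ over~$\bbU$ is a natural
transformation $\delta : \bbM\bbU \Rightarrow \bbU\bbM$ such that
\begin{align*}
  \text{(D1)}\quad & \delta\circ\bbM\pt = \pt\,, &
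  \text{(D2)}\quad & \delta\circ\bbM\union = \union\circ\bbU\delta\circ\delta\,, \\
  \text{(D3)}\quad & \delta\circ\varepsilon = \bbU\varepsilon\,, &
  \text{(D4)}\quad & \delta\circ\mu = \bbU\mu\circ\delta\circ\bbM\delta\,.
\end{align*}
\end{defi}

\section{Cartesian monads}\label{Sect:cartesian}

The axioms (D1) and (D2) involve only the functor~$\bbM$. We deal with them first.

\begin{defi}
(a) A functor on $\Pos^\Xi$ is \emph{polynomial} if it has the form
$\bbF A = \sum_{i\in I} A^{D_i}$, for unordered sorted sets $I$~and~$D_i$.
An element of $\bbF A$ consists of a \emph{shape} $i \in I$, which determines its sort, and a
sort-preserving labelling $s : D_i \to A$ of the \emph{positions} of~$i$.
We usually denote it just by~$s$.
Elements of equal shape are compared position by position, those of different shapes are
incomparable, and $\bbF f(s) = f \circ s$.

(b) For such a functor, we define $\dist_\bbF : \bbF\bbU A \to \bbU\bbF A$ by
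\[
  \dist_\bbF(t) := \{\, s \in \bbF A \mid s \text{ has the shape of } t \text{ and }
                        s(v) \in t(v) \text{ for all } v \,\}\,.
\]
\end{defi}

As $a \in I$ is equivalent to $I \leq \pt(a)$, we have
\begin{equation}\label{eq:dist}
  s \in \dist_\bbF(t) \quad\text{iff}\quad t \leq \bbF\pt(s)\,.
\end{equation}
In particular, $\dist_\bbF$~is monotone and its values are upwards closed.

\begin{lem}\label{Lem:functor}
Let\/ $\bbF$ be polynomial. Then $\dist := \dist_\bbF$ is the unique natural transformation
$\bbF\bbU \Rightarrow \bbU\bbF$ satisfying\/ \textup{(D1)}. It also satisfies\/ \textup{(D2)}.
\end{lem}
\begin{proof}
Axiom (D1) holds by definition of the order on~$\bbF A$.
For naturality and~(D2), let $f : A \to B$, $t \in \bbF\bbU A$, and $T \in \bbF\bbU\bbU A$.
For $r$~of the shape of~$t$ and $s$~of the shape of~$T$, choosing one witness per position gives
\begin{align*}
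  r \in \dist(\bbF\bbU f(t))
  &\iff \text{for every $v$ there is $a \in t(v)$ with } f(a) \leq r(v) \\
  &\iff \text{there is $r' \in \dist(t)$ with } \bbF f(r') \leq r \\
  &\iff r \in \bbU\bbF f(\dist(t))\,, \\[1ex]
  s \in \dist(\bbF\union(T))
  &\iff \text{for every $v$ there is $I \in T(v)$ with } s(v) \in I \\
  &\iff \text{there is $t' \in \dist(T)$ with } s \in \dist(t') \\
  &\iff s \in \union(\bbU\dist(\dist(T)))\,.
\end{align*}

For uniqueness, let $\delta$ be a natural transformation satisfying~(D1).
If $s \in \dist(t)$, then \eqref{eq:dist} and monotonicity of~$\delta$ imply
$\delta(t) \supseteq \delta(\bbF\pt(s)) = \pt(s) \ni s$.

Conversely, let $s \in \delta(t)$. Every $I \in \bbU A$ satisfies
$\bbU\pt_A(I) \subseteq \pt_{\bbU A}(I)$, because $\pt_A(a) \geq I$ for $a \in I$.
Hence $\bbF\bbU\pt_A(t) \geq \bbF\pt_{\bbU A}(t)$. By naturality, monotonicity, and~(D1),
\[
  \bbF\pt_A(s) \in \bbU\bbF\pt_A(\delta(t)) = \delta(\bbF\bbU\pt_A(t))
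  \subseteq \delta(\bbF\pt_{\bbU A}(t)) = \up\{t\}\,.
\]
By \eqref{eq:dist}, this means that $s \in \dist(t)$.
\end{proof}

The other two axioms are instances of one condition on a natural transformation
$\alpha : \bbF \Rightarrow \bbG$ between polynomial functors
$\bbF A = \sum_i A^{D_i}$ and $\bbG A = \sum_j A^{E_j}$.
Suppose that $\alpha$~maps $\tup{i,\id} \in \bbF D_i$ to $\tup{j,\rho_i}$,
where $\rho_i : E_j \to D_i$. Since $\tup{i,s} = \bbF s(\tup{i,\id})$, naturality gives
\[
  \alpha(\tup{i,s}) = \tup{j,s\circ\rho_i}\,, \quad\text{for all } s : D_i \to A\,.
\]

\begin{defi}
We call the functions~$\rho_i$ the \emph{position maps} of~$\alpha$. If all of them are bijective,
$\alpha$~is \emph{cartesian.}
\end{defi}

\begin{lem}\label{Lem:cartesian}
We have $\dist_\bbG \circ \alpha = \bbU\alpha \circ \dist_\bbF$ if, and only if,
$\alpha$~is cartesian.
\end{lem}
\begin{proof}
Fix a shape of~$\bbF$ with position map $\rho : E \to D$.
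For $t \in \bbF\bbU A$ of this shape, the equation reads
\[
  \prod_{e\in E} t(\rho(e)) = \up\Bigl\{\, s\circ\rho \Bigm| s \in \prod_{d\in D} t(d) \,\Bigr\}\,.
\]
This is true if $\rho$~is bijective.
For the converse, let $A$~consist of two incomparable elements of each sort, and label each
position of sort~$\xi$ by the whole set~$A_\xi$.
If $\rho$~identifies two positions, only the left-hand side contains a function taking
different values at them.
If $\rho$~misses a position~$d$, change $t(d)$ to~$\emptyset$. Then only the right-hand side
is empty.
\end{proof}

The identity functor is polynomial, with one shape of each sort and a single position.
If $\bbM$~is polynomial, so is~$\bbM\bbM$: the shape of $T \in \bbM\bbM A$ consists of its outer
shape and the shapes of all labels~$T(v)$, and its positions are the pairs $\tup{v,w}$ where
$w$~is a position of~$T(v)$. Hence the following statement makes sense.

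\begin{thm}\label{Thm:polynomial}
A polynomial monad $\tup{\bbM,\mu,\varepsilon}$ has a distributive law over\/~$\bbU$
if, and only if, $\mu$~and~$\varepsilon$ are cartesian. In this case, $\dist_\bbM$ is
the only such law.
\end{thm}
\begin{proof}
By Lemma~\ref{Lem:functor}, the only candidate is $\dist_\bbM$, and it satisfies (D1) and~(D2).
We have $\dist_\Id = \id$. Furthermore, $\dist_{\bbM\bbM} = \dist_\bbM \circ \bbM\dist_\bbM$,
since both sides map~$T$ to the set of all~$S$ of the same shape with $S(v)(w) \in T(v)(w)$,
for all $v$~and~$w$.
Thus, (D3) and (D4) are the equations of Lemma~\ref{Lem:cartesian} for $\alpha = \varepsilon$
and $\alpha = \mu$.
\end{proof}

\begin{cor}\label{Cor:trees}
There is exactly one distributive law $\bbT\bbU \Rightarrow \bbU\bbT$, namely $\dist_\bbT$.
There is none of the form $\bbT^\times\bbU \Rightarrow \bbU\bbT^\times$.
\end{cor}
\begin{proof}
Both functors are polynomial, with $\dom_0(t)$ as the set of positions of~$t$.
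The unit is cartesian, as $\sing(a)$ has one position.
The tree $\Flat(T)$ is assembled from copies of the labels~$T(v)$, and the position map sends
each vertex to its original.
The root label is copied once, and $T(vx)$ is copied once for every occurrence of~$x$ in a copy
of~$T(v)$. For linear trees, every label is therefore copied exactly once, and the position map
is bijective. If some variable occurs twice in the root label, it is not injective.
\end{proof}

\begin{rem}
(a) Theorem~\ref{Thm:polynomial} also covers the monad of rooted graphs from~\cite{Blu23}.
There, the positions of a flattened graph are by definition the disjoint union of the
positions of its labels.

(b) Theorems 3.19 and 3.23 of~\cite{Blu23} state the criterion for \emph{linear} monads:
$\varepsilon$~is cartesian and the position maps of~$\mu$ are injective.
By Theorem~\ref{Thm:polynomial}, this condition is indeed necessary. But it is not sufficient.
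Let $\bbM_\xi A := A_\xi^+ + \{0\}$ be the free semigroup with zero, taken sort by sort.
Its multiplication concatenates a word of words, unless $0$~occurs, in which case it returns~$0$.
As $0$~has no positions, this monad is linear. But the position map for a two-letter word
$(w,0)$ with $w \in A_\xi^+$ is not surjective. So there is no distributive law.

(c) The discrepancy is caused by the empty set. For the monad of \emph{non-empty}
upwards-closed sets, Lemma~\ref{Lem:functor} holds with the same proof.
Lemma~\ref{Lem:cartesian} holds with injective position maps in place of bijective ones,
since $s$~can now be chosen arbitrarily outside the range of~$\rho$.
Hence every linear monad does distribute over this smaller monad.
\end{rem}

\section{Languages of non-linear trees}\label{Sect:non-linear}

Throughout this section we fix $A \in \Pos^\Xi$ and set $P := \bbU\bbT^\times A$.

\subsection{Selections}

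To multiply a term whose labels are languages, we pick a tree from the language at the root
and continue, independently, at each of its variable leaves.

\begin{defi}
Let $t \in \Tm(P)$.

(a) A \emph{selection} from~$t$ consists of a set $S \subseteq X^*$, subterms $\tau_v$ of~$t$,
and trees~$k_v$, generated as follows. We start with $\tup{} \in S$ and $\tau_{\tup{}} := t$.
For every $v \in S$,
\begin{itemize}
\item if $\tau_v$~is a variable, we stop and call~$v$ \emph{terminal;}
\item if $\tau_v = K\tup{t_x}_x$, we choose some $k_v \in K$ and, for each $p \in \var(k_v)$,
  we add the word~$vp$ to~$S$ and set $\tau_{vp} := t_{k_v(p)}$.
\end{itemize}

(b) The \emph{value} of the selection is the term~$m$ obtained by placing each tree~$k_v$ at the
address~$v$. That is,
\begin{alignat*}{2}
  m(vq) &:= k_v(q)\,, &\quad&\text{for non-terminal } v \in S \text{ and } q \in \dom_0(k_v)\,,\\
  m(v)  &:= \tau_v\,, &&\text{for terminal } v \in S\,.
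\end{alignat*}
(No address is used twice, since each $p \in \var(k_v)$ is a leaf of~$k_v$ other than the root.)

(c) We denote the set of values of all selections from~$t$ by $\hat\pi(t)$.
\end{defi}

\begin{lem}\label{Lem:morphism}
The map $\hat\pi$ restricts to a morphism $\bbT^\times P \to P$ of\/ $\Pos^\Xi$.
\end{lem}
\begin{proof}
Let $m$~be the value of a selection from a tree~$t$.
Every tree $k_v \in K$ contains all variables in the sort of~$K$.
By induction on the depth, every subterm of~$t$ therefore appears as some~$\tau_v$.
So $m$~contains the same variables as~$t$. Its root is that of~$k_{\tup{}}$, hence
$m$~is a tree of the same sort as~$t$.

Each vertex in $\dom_0(m)$ corresponds to exactly one vertex of exactly one~$k_v$.
Thus every $m' \geq m$ is obtained by increasing the labels of the trees~$k_v$.
The result is again a selection, as the labels of~$t$ are upwards closed. Hence $\hat\pi(t) \in P$.
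Finally, $\hat\pi$~is monotone since shrinking the labels of~$t$ only removes choices.
\end{proof}

\begin{rem}
Let us check that this is the product of \cite[Theorem~4.36]{Blu23}, which is written there as
\[
  \up\{\, \Flat^\times({}^\sigma s) \mid \varphi,\sigma : s \in^{\mathrm{un}} t \,\}\,.
\]
In this formula, $s$~is a tree of trees whose variable leaves are numbered in a canonical way,
$\varphi$~is a root-preserving homomorphism from~$s$ onto~$t$, and ${}^\sigma s$ results from~$s$
by giving each variable leaf~$w$ the label $t(\varphi(w))$.
At every other vertex~$w$, the relation $\in^{\mathrm{un}}$ demands a tree $k \in t(\varphi(w))$
such that $s(w)$~is~$k$ with its variable leaves numbered, and such that $\varphi$~maps the
successor of~$w$ belonging to the leaf~$p$ to the $k(p)$-successor of~$\varphi(w)$.

If we name each successor by the leaf~$p$ instead of its number, these data are a selection,
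with $\tau_w = t|_{\varphi(w)}$ and with value $\Flat^\times({}^\sigma s)$.
Conversely, numbering the leaves turns every selection into such data.
By the proof of Lemma~\ref{Lem:morphism}, surjectivity of~$\varphi$ is automatic and the
upwards closure adds nothing.
\end{rem}

\subsection{A coinduction principle}

A single step of a selection is described by outside-in substitution.

\begin{defi}
For sets $K, L_x \subseteq \Tm(A)$, let $K[L_x]_x$ be the set of all terms~$u$
for which there is some $k \in K$ with $\dom(k) \subseteq \dom(u)$ and
\[
  u(q) = k(q) \quad\text{for } q \in \dom_0(k)\,,
  \qquad
  u|_p \in L_{k(p)} \quad\text{for } p \in \var(k)\,.
\]
We call $k$ a \emph{witness} for~$u$.
\end{defi}

This operation preserves inclusions, and we have $K[\{x\}]_x = K$ and $\{y\}[L_x]_x = L_y$.
Furthermore,
\begin{equation}\label{eq:subst}
  \bigl(K[M_y]_y\bigr)[L_x]_x \subseteq K\bigl[M_y[L_x]_x\bigr]_y\,.
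\end{equation}
Indeed, let $u$~belong to the left-hand side with witness~$m$, and let $k \in K$ be a witness
for~$m$. Then $u$~agrees with~$k$ on $\dom_0(k)$ and, for $p \in \var(k)$, the term
$m|_p \in M_{k(p)}$ is a witness for $u|_p \in M_{k(p)}[L_x]_x$.

A selection from $K\tup{t_x}_x$ amounts to a tree $k \in K$ together with one selection
from~$t_{k(p)}$, for each $p \in \var(k)$. Its value is~$k$ with their values attached
at the respective leaves. Hence,
\begin{equation}\label{eq:rec}
  \hat\pi(x) = \{x\}
  \qquad\text{and}\qquad
  \hat\pi(K\tup{t_x}_x) = K[\hat\pi(t_x)]_x\,.
\end{equation}
On infinite terms these equations may have several solutions.
The next lemma shows that $\hat\pi$~is the greatest one.
It will be important that the lemma allows arbitrary values at the variables.

\begin{defi}
A map~$h$ assigning to each $t \in \Tm(P)$ a set $h(t) \subseteq \Tm(A)$ is
\emph{consistent} if
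\[
  h(K\tup{t_x}_x) \subseteq K[h(t_x)]_x\,, \quad\text{for all terms } K\tup{t_x}_x\,.
\]
(We do not require~$h$ to respect sorts or the order.)
\end{defi}

\begin{lem}\label{Lem:coinduction}
If $h$~is consistent, then
\[
  h(t) \subseteq \hat\pi(t)[h(x)]_x\,, \quad\text{for all } t \in \Tm(P)\,.
\]
In particular, if also $h(x) = \{x\}$ for all variables~$x$, then $h(t) \subseteq \hat\pi(t)$.
\end{lem}
\begin{proof}
Given $u \in h(t)$, we generate a selection from~$t$ such that
\[
  v \in \dom(u) \quad\text{and}\quad u|_v \in h(\tau_v)\,, \quad\text{for all } v \in S\,.
\]
This condition holds at the root. Suppose that it holds at~$v$ and that $\tau_v = K\tup{t_x}_x$.
By consistency, $u|_v \in K[h(t_x)]_x$. We choose for~$k_v$ a witness of this fact. Then
$u(vq) = k_v(q)$, for $q \in \dom_0(k_v)$, and
$u|_{vp} \in h(t_{k_v(p)}) = h(\tau_{vp})$, for $p \in \var(k_v)$.
So the condition is maintained.

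The value $m \in \hat\pi(t)$ of this selection agrees with~$u$ on $\dom_0(m)$.
Every $v \in \var(m)$ is terminal, which implies that $u|_v \in h(\tau_v) = h(m(v))$.
Thus $m$~is a witness for $u \in \hat\pi(t)[h(x)]_x$.
\end{proof}

\subsection{The associative law}

From here on we can forget about selections and vertices.

\begin{thm}\label{Thm:main}
For every $A \in \Pos^\Xi$, the pair $\tup{\bbU\bbT^\times A,\hat\pi}$ is a
$\bbT^\times$-algebra.
\end{thm}
\begin{proof}
By Lemma~\ref{Lem:morphism}, $\hat\pi$~is a morphism, and \eqref{eq:rec} gives the unit law
$\hat\pi(\sing(K)) = K[\{x\}]_x = K$.

For $T \in \Tm(\bbT^\times P)$, set $T^\flat := \Flat(T)$ and let $T^\natural$~be the term
obtained by applying~$\hat\pi$ to every label from $\bbT^\times P$.
Both operations fix the variables and map no other term to a variable. They satisfy
\begin{equation}\label{eq:flat}
  (t\tup{T_x}_x)^\flat = t[T_x^\flat]_x
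  \qquad\text{and}\qquad
  (t\tup{T_x}_x)^\natural = \hat\pi(t)\tup{T_x^\natural}_x\,.
\end{equation}
The associative law $\hat\pi\circ\Flat = \hat\pi\circ\bbT^\times\hat\pi$ follows once we have
shown that $\hat\pi(T^\flat) = \hat\pi(T^\natural)$, for all~$T$.

\smallskip
$(\subseteq)$
For fixed terms $r_x \in \Tm(P)$, the map $t \mapsto \hat\pi(t[r_x]_x)$ is consistent,
by~\eqref{eq:rec} and because $(K\tup{t_y}_y)[r_x]_x = K\tup{t_y[r_x]_x}_y$.
Hence, Lemma~\ref{Lem:coinduction} yields
\begin{equation}\label{eq:cut}
  \hat\pi(t[r_x]_x) \subseteq \hat\pi(t)[\hat\pi(r_x)]_x\,.
\end{equation}
Now set
\[
  h(r) := \bigcup\{\, \hat\pi(T^\flat) \mid T^\natural = r \,\}\,.
\]
Then $h(x) = \{x\}$. To see that $h$~is consistent, suppose that $T^\natural = K\tup{r_x}_x$.
Then $T = t\tup{T_x}_x$ with $\hat\pi(t) = K$ and $T_x^\natural = r_x$.
By \eqref{eq:flat} and~\eqref{eq:cut},
\[
  \hat\pi(T^\flat) = \hat\pi(t[T_x^\flat]_x)
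  \subseteq K[\hat\pi(T_x^\flat)]_x
  \subseteq K[h(r_x)]_x\,.
\]
Consequently, Lemma~\ref{Lem:coinduction} gives
$\hat\pi(T^\flat) \subseteq h(T^\natural) \subseteq \hat\pi(T^\natural)$, for all~$T$.

\smallskip
$(\supseteq)$
This time, set
\[
  h(r) := \bigcup\bigl\{\, \hat\pi(t)[\hat\pi(T_x^\natural)]_x \bigm|
            t \in \Tm(P)\,,\ T_x \in \Tm(\bbT^\times P)\,,\ r = t[T_x^\flat]_x \,\bigr\}\,.
\]
If $t$~is a variable~$z$, then $r = T_z^\flat$ and the contribution to the union is
$\hat\pi(T_z^\natural)$. This shows that $\hat\pi(T^\natural) \subseteq h(T^\flat)$, for all~$T$.
It also shows that $h(y) = \{y\}$, since $r = y$ forces $t$~to be a variable~$z$ with $T_z = y$.

For consistency, suppose that $K\tup{r_y}_y = t[T_x^\flat]_x$.
We may assume that $t$~is not a variable: if $t = z$, then $T_z$~has the form $t'\tup{T'_x}_x$ and,
by \eqref{eq:flat} and~\eqref{eq:rec}, the data $t',(T'_x)_x$ describe the same
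term~$T_z^\flat$ and contribute the same set $\hat\pi(T_z^\natural)$.
Thus $t = K\tup{t_y}_y$ with $r_y = t_y[T_x^\flat]_x$.
By \eqref{eq:rec} and~\eqref{eq:subst},
\[
  \hat\pi(t)[\hat\pi(T_x^\natural)]_x
  = \bigl(K[\hat\pi(t_y)]_y\bigr)[\hat\pi(T_x^\natural)]_x
  \subseteq K\bigl[\hat\pi(t_y)[\hat\pi(T_x^\natural)]_x\bigr]_y
  \subseteq K[h(r_y)]_y\,.
\]
Consequently, Lemma~\ref{Lem:coinduction} gives
$\hat\pi(T^\natural) \subseteq h(T^\flat) \subseteq \hat\pi(T^\flat)$, for all~$T$.
\end{proof}

\begin{rem}
The map $\pt$ embeds the free algebra $\bbT^\times A$ into this algebra.
Indeed, for $T \in \bbT^\times\bbT^\times A$, each step of a selection from $\bbT^\times\pt(T)$
chooses a tree above the corresponding label of~$T$.
Choosing the labels themselves gives the least value, which is $\Flat(T)$.
Hence $\hat\pi(\bbT^\times\pt(T)) = \pt(\Flat(T))$.
\end{rem}

\section{Conclusion}

We have reproved the two main results of~\cite{Blu23}. The dichotomy between linear and
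non-linear trees (Corollary~\ref{Cor:trees}) comes down to whether reindexing preserves
a product of sets. The algebra structure on $\bbU\bbT^\times A$ (Theorem~\ref{Thm:main}) comes
down to Lemma~\ref{Lem:coinduction}. In particular, we did not need the intermediate notion of an
algebra supporting unravelling from~\cite{Blu23}, and we make no claims about it.

In Section~\ref{Sect:non-linear}, the requirement that a tree contain every variable of its
sort served only to determine the sort of a value and to match the definition in~\cite{Blu23}.
The proof of Theorem~\ref{Thm:main} therefore also applies to trees that may omit variables.
It would be interesting to know whether there is a similar argument for weighted languages,
where one has to sum over all selections with a given value instead of finding a single one.

\end{document}
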